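\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bX}{\overline{X}}

\title[Anisotropic conductivities from one magnetic component]
{Anisotropic conductivities from one component of the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnetic resonance electrical impedance tomography records a single component $B_z$ of the magnetic field created by an injected current. We address the open question of whether such data determine a fully anisotropic conductivity in three dimensions.

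We show that they do, up to the unavoidable constant factor, for an open dense set of smooth conductivities and finitely many generic currents. The reconstruction is local and explicit, uses no voltage measurement, and is H\"older stable with any exponent less than one. When boundary voltages are added, finitely many currents determine every smooth conductivity that is not of the form $\diag(\alpha(z),\alpha(z),\beta(x,y,z))$ on any open set. Near the remaining conductivities, H\"older stability fails.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods replace the boundary data of an ill-posed inverse problem by data collected inside the body \cite{Bal12,WS12}. In Magnetic Resonance Electrical Impedance Tomography (MREIT), a current is injected through the surface and an MRI scanner maps the resulting magnetic field. The scanner only senses the component $B_z$ parallel to its main field. The other two components would require rotating the patient, which is impractical \cite{SW11}. On the other hand, tissues such as muscle and white matter are strongly anisotropic. One is thus led to ask whether the tensor $\gamma$ in
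\begin{equation}\label{eq:cond}
 L_\gamma u:=\nabla\cdot(\gamma\nabla u)=0\quad (X),\qquad \nu\cdot\gamma\nabla u|_{\partial X}=g,
\end{equation}
is determined by $B_z$, measured for several currents $g$.

Most of the literature treats a scalar $\gamma$. The harmonic $B_z$ algorithm was introduced in \cite{SYWK03}, and its convergence is studied in \cite{LSSW07,SSL22}. The anisotropic results require more information than $B_z$. The whole tensor is reconstructed in \cite{BGMcurrent} from complete current densities, hence from all three magnetic components. In \cite{HMN14} the conformal class of $\gamma$ is given, and in \cite{Kwon14} it is imported from diffusion tensor imaging. For $B_z$ data alone, an iterative scheme with seven currents was proposed and tested numerically in \cite{SPPKW04}; see also the survey \cite{SW11}. To our knowledge, uniqueness for this problem has remained open, whatever the number of currents. The recently announced solution of the anisotropic Calder\'on problem \cite{OAI26} does not settle it, since boundary data leave a diffeomorphism undetermined.

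In this paper we answer the question. We first show that the data satisfy linear differential relations of order seven, and that the two leading terms in the symbols of these relations determine the anisotropy of $\gamma$ and then its scalar factor. The idea comes from the analysis of linearized power densities by Bal, Guo and Monard \cite{BGM}. It gives uniqueness and nearly Lipschitz stability for generic $\gamma$.

We then study the exceptional tensors, which are invariant under rotations about the axis of the magnet. We obtain uniqueness from finitely many currents unless $\gamma$ has a \emph{blind region}, in which $\Delta B_z$ vanishes for every current. Blind regions destroy H\"older stability. Even in their presence, $B_z$ removes the diffeomorphism invariance of the Calder\'on problem.

\section{Statement of the main results}

Let $X\subset\Rm^3$ be open, bounded and connected, with smooth boundary and outer normal $\nu$. The magnet points along $\mathbf e_3$. A \emph{conductivity} is a field of real symmetric positive definite matrices on $\bX$, smooth unless otherwise stated. A \emph{current} is a function $g\in C^\infty(\partial X)$ with zero mean. The solution of \eqref{eq:cond} is normalized to have zero mean on $\partial X$. With $J=\gamma\nabla u$, and up to a physical constant, the measured field is
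\begin{equation}\label{eq:BS}
 B(x)=\frac1{4\pi}\int_X\frac{(x_2-y_2)J_1(y)-(x_1-y_1)J_2(y)}{|x-y|^3}\,dy .
\end{equation}
We omit the field of the leads, which does not depend on $\gamma$. The function $B$ is continuous on $\Rm^3$, tends to zero at infinity, and satisfies
\begin{equation}\label{eq:lapB}
 -\Delta B=1_X\,P_\gamma u-(\nu_1J_2-\nu_2J_1)\,dS,\qquad
 P_\gamma u:=\partial_1(\gamma\nabla u)_2-\partial_2(\gamma\nabla u)_1,
\end{equation}
where $dS$ is surface measure on $\partial X$. Multiplying $\gamma$ by a constant does not change $B$.

Given currents $g_1,\dots,g_m$, we denote the potentials by $u_j$ and the fields by $B_j$, and we set
\[
 D_j:=-\Delta B_j=P_\gamma u_j\quad (X),\qquad 1\le j\le m.
\]
Objects associated with a second conductivity $\tg$ carry a tilde.

A matrix is called \emph{axial} if it has the form $\diag(\alpha,\alpha,\beta)$. Let $\Nc(\gamma)\subset X$ be the open set where $\gamma$ is not axial. On an open set where $\gamma$ is axial, we have
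\begin{equation}\label{eq:axial}
 P_\gamma u=\partial_1\alpha\,\partial_2u-\partial_2\alpha\,\partial_1u .
\end{equation}
The \emph{blind set} $\Zc(\gamma)\subset X$ consists of the points near which $\gamma=\diag(\alpha(x_3),\alpha(x_3),\beta(x))$. Equivalently (see \eqref{eq:p} below), it is the largest open set on which the operator $P_\gamma$ vanishes.

\begin{remark}[Generic conductivities]
Axial matrices have codimension four among symmetric matrices, while $\bX$ has dimension three. Adding almost any small constant symmetric matrix to $\gamma$ therefore removes all axial points. Hence conductivities with no axial point in $\bX$ form an open dense set.
\end{remark}

We need the potentials to be rich enough. Let $\Pc_k$ be the space of real polynomials of degree at most $k$ in three variables, and let $j^k_xu\in\Pc_k$ be the Taylor polynomial of $u(x+\cdot)$ at the origin. The Taylor polynomials of order nine that are compatible with the equation form the space
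\[
 S(\gamma,x):=\{w\in\Pc_9:\ w(0)=0,\ \ j^7_xL_\gamma[w(\cdot-x)]=0\},
\]
which has dimension $99$ (Sec.~\ref{ssec:prelim}).

\begin{hypothesis}\label{hyp}
For every $x\in\bX$, the polynomials $j^9_xu_j-u_j(x)$, $1\le j\le m$, span $S(\gamma,x)$.
\end{hypothesis}

This is a condition on the true conductivity only. It can always be fulfilled:

\begin{proposition}\label{prop:generic}
For every conductivity $\gamma$ and every $m\ge102$, Hypothesis \ref{hyp} holds for an open dense set of $m$-tuples of currents.
\end{proposition}

The number $102$ comes from our method, and we do not expect it to be optimal.

\subsection{Past work and heuristics}

The operator $P_\gamma$ does not contain $\gamma_{33}$, and it acts on potentials that are themselves unknown. Both difficulties are addressed by a device from \cite{BGM}. There, one additional solution creates a linear dependence whose coefficients can be read from the data. The principal symbol of the measurements misses some components of the unknown tensor, and this dependence isolates the next term of the symbol, which supplies them.

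We look for dependences among the derivatives of the data. The $120$ derivatives of $D_j$ of order at most seven at a point are linear functions of the $99$ parameters in $S(\gamma,x)$. There are thus at least $21$ independent polynomials $a\in\Pc_7$ such that $a(\partial)D_j(x)=0$ for all $j$. We will see that their leading terms are multiples of $\xi\cdot\gamma(x)\xi$. The multiples of a quartic only form a space of dimension $20$, so there is no room for a second quadratic factor. This identifies $\gamma(x)$ up to a scalar. The term of next order then gives the gradient of the scalar.

Reading coefficients from linear relations among derivatives goes back to Bal and Uhlmann \cite{BU13}, where the solutions themselves are known and the relations have order two. The existence of our relations is an instance of Ore's classical common multiple property for differential operators.

\subsection{Local inversion and stability}

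Throughout, we write $\lambda:=(\det\tg/\det\gamma)^{1/3}$.

\begin{theorem}\label{thm:local}
Assume Hypothesis \ref{hyp} and let $\Omega\subseteq X$ be open. Let $\tg$ be a conductivity of class $C^9$, and let $\tilde u_1,\dots,\tilde u_m$ be any solutions of $L_{\tg}\tilde u_j=0$ in $\Omega$ such that $P_{\tg}\tilde u_j=D_j$ in $\Omega$. Then
\begin{itemize}
\item[(i)] $\tg=\lambda\gamma$ on $\Omega\setminus\overline{\Zc(\gamma)}$;
\item[(ii)] $\nabla\lambda=0$ on $\Omega\cap\Nc(\gamma)$.
\end{itemize}
In particular, if $\Nc(\gamma)$ is dense in $X$ and $\tilde B_j=B_j$ in $X$ for $1\le j\le m$, then $\tg=c\gamma$ for a constant $c>0$.
\end{theorem}

No boundary information is used, and $\tg$ need not be close to $\gamma$. The proof is constructive, see Remark \ref{rem:recon}. Since only the $D_j$ enter, the theorem also applies to magneto-acousto-electric tomography with a fixed magnet, which provides the same component of $\nabla\times J$ \cite{Kun12}.

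\begin{theorem}\label{thm:stab}
Assume Hypothesis \ref{hyp} and that $\gamma$ has no axial point in $\bX$. For every $\theta\in(0,1)$ there is an integer $s$ with the following property. For every $M>0$ there is $C$ such that all conductivities with $\tg\ge M^{-1}\mathbb I$ and $\|\tg\|_{C^s(\bX)}\le M$ satisfy
\begin{equation}\label{eq:stab}
 \inf_{c>0}\|\tg-c\gamma\|_{C^0(\bX)}\le C\max_{1\le j\le m}\|\tilde B_j-B_j\|_{L^2(X)}^{\theta}.
\end{equation}
The estimate also holds, with a uniform constant, for all pairs of conductivities in a small $C^s$ neighborhood of $\gamma$.
\end{theorem}

\subsection{Axial and blind regions}

Part (ii) of Theorem \ref{thm:local} does not extend to axial regions. Indeed, let $\gamma=(x_1+t)^2\mathbb I$ with $t$ large, and let $w$ be harmonic. Then $u=w/(x_1+t)$ solves $L_\gamma u=0$, and $P_\gamma u=2\partial_2w$ does not depend on $t$. We therefore add the boundary voltages to the data.

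\begin{theorem}\label{thm:global}
Assume Hypothesis \ref{hyp} and $\Zc(\gamma)=\emptyset$. If a conductivity $\tg$ satisfies $\tilde B_j=B_j$ in $X$ and $\tilde u_j=u_j$ on $\partial X$ for $1\le j\le m$, then $\tg=\gamma$.
\end{theorem}

Blind regions, which include all homogeneous isotropic regions, behave differently.

\begin{proposition}\label{prop:instab}
Suppose that $\Zc(\gamma)\neq\emptyset$. For any finite family of currents, any integer $s\ge0$ and any $\theta>0$, there is no $C^s$ neighborhood of $\gamma$ in which \eqref{eq:stab} holds for all pairs with a uniform constant. The same is true if $\|\tilde u_j-u_j\|_{L^2(\partial X)}$ is added to the data norm.
\end{proposition}

For a diffeomorphism $\Phi$ of $\bX$, define $\Phi_*\gamma$ by $(\Phi_*\gamma)\circ\Phi=D\Phi\,\gamma\,D\Phi^T/|\det D\Phi|$. The next result holds for all conductivities.

\begin{proposition}\label{prop:gauge}
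Let $\Phi$ be a smooth diffeomorphism of $\bX$ equal to the identity on $\partial X$, and let $\tg=\Phi_*\gamma$. If $\tilde B=B$ in $X$ for every current, then $\Phi$ is the identity.
\end{proposition}

The main theorem of the preprint \cite{OAI26} states that a smooth Riemannian metric on a compact connected manifold of dimension at least three is determined by its Dirichlet-to-Neumann energy form on an open boundary patch, up to a diffeomorphism fixing that patch. We may apply it to the metric $(\det\gamma)\gamma^{-1}$, whose Dirichlet energy is $\int_X\nabla u\cdot\gamma\nabla u$, with the whole boundary as the patch. Proposition \ref{prop:gauge} then gives the following corollary, which is the only statement in this paper that depends on \cite{OAI26}.

\begin{corollary}
Two smooth conductivities that produce the same field $B$ in $X$ and the same boundary voltage for every current are equal.
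\end{corollary}

We do not decide whether finitely many currents suffice when $\Zc(\gamma)\ne\emptyset$.

\subsection{Outline}

Sec.~\ref{sec:local} is devoted to the local inversion. After preliminaries in Sec.~\ref{ssec:prelim}, we construct the relations in Sec.~\ref{ssec:rel} and compute their symbols in Sec.~\ref{ssec:symb}. Theorem \ref{thm:local} is proved in Sec.~\ref{ssec:pflocal} and Proposition \ref{prop:generic} in Sec.~\ref{ssec:runge}. Theorem \ref{thm:stab} is proved in Sec.~\ref{sec:stab}, and the remaining results in Sec.~\ref{sec:axial}.

\section{Local inversion}\label{sec:local}

\subsection{Preliminaries}\label{ssec:prelim}

\paragraph{Symbols.}
For a symmetric matrix field $\sigma$, we write
\[
 L_\sigma e^{x\cdot\xi}=(l_\sigma+l'_\sigma)\,e^{x\cdot\xi},\qquad
 P_\sigma e^{x\cdot\xi}=(p_\sigma+p'_\sigma)\,e^{x\cdot\xi}.
\]
The terms of degree one in $\xi$ are $l'_\sigma=\nabla_x\cdot(\sigma\xi)$ and $p'_\sigma=\partial_{x_1}(\sigma\xi)_2-\partial_{x_2}(\sigma\xi)_1$. Those of degree two are $l_\sigma=\xi\cdot\sigma\xi$ and
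\begin{equation}\label{eq:p}
 p_\sigma=\sigma_{12}(\xi_1^2-\xi_2^2)+(\sigma_{22}-\sigma_{11})\xi_1\xi_2+\sigma_{23}\xi_1\xi_3-\sigma_{13}\xi_2\xi_3 .
\end{equation}
Thus $p_\sigma(x,\cdot)=0$ if and only if $\sigma(x)$ is axial. We write $l,p$ for $l_\gamma,p_\gamma$ and $\tilde l,\tilde p$ for $l_{\tg},p_{\tg}$.

At a fixed point, $l$ is positive definite, hence a prime element of $\Rm[\xi]$. It divides no nonzero linear form. It does not divide $p$ unless $p=0$, because $p(\mathbf e_3)=0<l(\mathbf e_3)$. The sign $\equiv$ denotes congruence modulo $l$.

\paragraph{Taylor polynomials.}
We have $\dim\Pc_3=20$, $\dim\Pc_7=120$ and $\dim\Pc_9=220$. The map
\begin{equation}\label{eq:jetL}
 \mathcal L:\Pc_9\to\Pc_7,\qquad w\mapsto j^7_xL_\gamma[w(\cdot-x)],
\end{equation}
is block triangular with respect to the degree. Its diagonal blocks are given by $l(x,\partial)$, from homogeneous polynomials of degree $k$ to those of degree $k-2$. They are onto, since their transposes are multiplications by $l$. Hence $\mathcal L$ is onto, even when restricted to polynomials with no terms of degree zero or one. It has a right inverse bounded in terms of the ellipticity and the $C^8$ norm of $\gamma$.

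It follows that $\ker\mathcal L=S(\gamma,x)\oplus\Rm$, that $\dim S(\gamma,x)=220-120-1=99$, and that these spaces form a smooth vector bundle over $\bX$. It also follows that every linear form is the linear part of an element of $S(\gamma,x)$. Under Hypothesis \ref{hyp}, the gradients $\nabla u_j$ therefore span $\Rm^3$ at every point of $\bX$.

\paragraph{Counting.}
We write $a_k$ for the homogeneous part of degree $k$ of a polynomial $a$. When $k=\deg a$, we call it the leading form of $a$.

\begin{lemma}\label{lem:count}
Let $R\subset\Pc_7$ be a subspace and $q\ne0$ a homogeneous quartic. If $q$ divides the leading form of every nonzero element of $R$, then $\dim R\le20$.
\end{lemma}

\begin{proof}
The map $a\mapsto a_k$ embeds $(R\cap\Pc_k)/(R\cap\Pc_{k-1})$ into the multiples of $q$ that are homogeneous of degree $k$. Summing the dimensions over $k\le 7$ gives $\dim R\le\dim\Pc_3$.
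\end{proof}

\subsection{Relations satisfied by the data}\label{ssec:rel}

Fix $x\in\bX$ and $a,b\in\Pc_7$. By the Leibniz formula, the functional $u\mapsto(a(\partial)P_\sigma u-b(\partial)L_\sigma u)(x)$ equals $u\mapsto\Lambda(\partial)u(x)$, where $\Lambda=\Lambda_\sigma(a,b)\in\Pc_9$ is given by
\begin{equation}\label{eq:Lambda}
 \Lambda_\sigma(a,b)=\sum_{\varrho\in\mathbb N^3}\frac1{\varrho!}
 \Big(\partial_\xi^\varrho a\ \partial_x^\varrho(p_\sigma+p'_\sigma)
 -\partial_\xi^\varrho b\ \partial_x^\varrho(l_\sigma+l'_\sigma)\Big).
\end{equation}
This expression is linear in $\sigma$. We define the space of \emph{relations}
\[
 R(\gamma,x):=\{a\in\Pc_7:\ \Lambda_\gamma(a,b)=0\text{ for some }b\in\Pc_7\}.
\]
It is unchanged when $\gamma$ is multiplied by a constant.

\begin{lemma}\label{lem:rel}
A polynomial $a\in\Pc_7$ belongs to $R(\gamma,x)$ if and only if the functional $T_a:w\mapsto a(\partial)P_\gamma[w(\cdot-x)](x)$ vanishes on $S(\gamma,x)$. Consequently $\dim R(\gamma,x)\ge21$, and $a(\partial)P_\gamma u(x)=0$ for all $a\in R(\gamma,x)$ and all local solutions $u$. Under Hypothesis \ref{hyp},
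\begin{equation}\label{eq:Rdata}
 R(\gamma,x)=\{a\in\Pc_7:\ a(\partial)D_j(x)=0\ \text{ for }1\le j\le m\}.
\end{equation}
\end{lemma}

\begin{proof}
The functional $T_a$ vanishes on constants. Thus it vanishes on $S(\gamma,x)$ if and only if it factors through $\mathcal L$, which means that $\Lambda_\gamma(a,b)=0$ for some $b\in\Pc_7$. This imposes at most $99$ linear conditions on $a$, and $120-99=21$. The last two statements hold because $a(\partial)P_\gamma u(x)=T_a(j^9_xu-u(x))$.
\end{proof}

\subsection{The two leading terms of a relation}\label{ssec:symb}

Let $\Vc(\gamma)\subset X$ be the open set of points $x$ such that either $x\in\Nc(\gamma)$, or $\gamma$ is axial near $x$ and $p'(x,\cdot)\ne0$. If an open set does not meet $\Vc(\gamma)$, then $p$ vanishes on it, and then so does $p'$. In other words,
\begin{equation}\label{eq:dense}
 \text{every open subset of $X$ that is disjoint from $\Vc(\gamma)$ lies in $\Zc(\gamma)$.}
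\end{equation}
We use the bracket $\{l,p\}:=\nabla_\xi l\cdot\nabla_xp-\nabla_\xi p\cdot\nabla_xl$. All symbols below are evaluated at the point $x$.

\begin{lemma}\label{lem:symb}
Let $x\in\Vc(\gamma)$ and let $a\in R(\gamma,x)$ be nonzero, of degree $k$.
\begin{itemize}
\item[(i)] We have $a_k=lr$ for a homogeneous polynomial $r$. In particular $1\notin R(\gamma,x)$.
\item[(ii)] If $x\in\Nc(\gamma)$, then
\begin{equation}\label{eq:sub}
 p\,\big(a_{k-1}-\nabla_\xi r\cdot\nabla_xl\big)\equiv r\,\big(p\,l'-\{l,p\}\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Choose $b$ with $\Lambda_\gamma(a,b)=0$. If $\gamma$ is axial near $x$, then $p$ vanishes with all its derivatives. The leading form of the part of \eqref{eq:Lambda} that contains $a$ is then $a_kp'\neq0$. It must equal $l$ times the leading form of $b$. Since $l$ is prime and does not divide $p'$, it divides $a_k$.

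If $x\in\Nc(\gamma)$, the same comparison gives $\deg b=k$ and $a_kp=b_kl$. Hence $a_k=lr$ and $b_k=pr$, which proves (i). The terms of degree $k+1$ in \eqref{eq:Lambda} give
\[
 a_{k-1}p+a_kp'+\nabla_\xi a_k\cdot\nabla_xp=b_{k-1}l+b_kl'+\nabla_\xi b_k\cdot\nabla_xl .
\]
Substituting $a_k$ and $b_k$ and reducing modulo $l$, we obtain
\[
 a_{k-1}p+r\,\nabla_\xi l\cdot\nabla_xp\equiv p\,r\,l'+r\,\nabla_\xi p\cdot\nabla_xl+p\,\nabla_\xi r\cdot\nabla_xl,
\]
which is \eqref{eq:sub}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{ssec:pflocal}

\begin{proof}
By Schauder theory, $\tilde u_j\in C^9(\Omega)$. Every $a\in R(\tg,x)$ annihilates $P_{\tg}\tilde u_j=D_j$ at $x$. By \eqref{eq:Rdata}, this means that
\begin{equation}\label{eq:incl}
 R(\tg,x)\subset R(\gamma,x),\qquad x\in\Omega .
\end{equation}

\textbf{Proof of (i).} Let $x\in\Omega\cap\Vc(\gamma)\cap\Vc(\tg)$. By \eqref{eq:incl} and Lemma \ref{lem:symb}(i), the leading form of every nonzero element of $R(\tg,x)$ is divisible by both $l$ and $\tilde l$. If these two primes were not proportional, it would be divisible by $l\tilde l$. Lemma \ref{lem:count} would then give $\dim R(\tg,x)\le20$, contradicting Lemma \ref{lem:rel}. Thus $\tg(x)=\lambda(x)\gamma(x)$.

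It remains to see that such points are dense in $\Omega\setminus\overline{\Zc(\gamma)}$. If $x\in\Omega\cap\Zc(\tg)$, then $1\in R(\tg,x)\subset R(\gamma,x)$, so $x\notin\Vc(\gamma)$. By \eqref{eq:dense}, $\Vc(\tg)$ is therefore dense in $\Omega\cap\Vc(\gamma)$. By \eqref{eq:dense} again, the latter set is dense in $\Omega\setminus\overline{\Zc(\gamma)}$. Part (i) follows by continuity.

\textbf{Proof of (ii).} Let $x\in\Omega\cap\Nc(\gamma)$. By (i), $\tg=\lambda\gamma$ near $x$. After dividing $\tg$ by a constant, we may assume that $\lambda(x)=1$. Set $\zeta=\nabla\lambda(x)$. At the point $x$, we have $\tilde l=l$, $\tilde p=p$ and
\[
 \nabla_x\tilde l=\nabla_xl+\zeta\,l,\qquad
 \nabla_x\tilde p=\nabla_xp+\zeta\,p,\qquad
 \tilde l'=l'+\zeta\cdot\gamma\xi .
\]
Since $\nabla_\xi l=2\gamma\xi$, it follows that
\begin{equation}\label{eq:shift}
 \tilde p\,\tilde l'-\{\tilde l,\tilde p\}\equiv p\,l'-\{l,p\}-p\,(\zeta\cdot\gamma\xi).
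\end{equation}
Let $a\in R(\tg,x)$ be nonzero, with leading form $lr$. By \eqref{eq:incl}, the congruence \eqref{eq:sub} holds for both $\gamma$ and $\tg$. The two left-hand sides agree modulo $l$, so \eqref{eq:shift} gives
\[
 r\,p\,(\zeta\cdot\gamma\xi)\equiv0 .
\]
If $\zeta\ne0$, then $l$ divides $r$. All leading forms in $R(\tg,x)$ are then divisible by $l^2$, and Lemmas \ref{lem:count} and \ref{lem:rel} again contradict each other. Hence $\zeta=0$.

Finally, if $\Nc(\gamma)$ is dense, then (i) and (ii) extend to the connected set $X$ by continuity.
\end{proof}

\begin{remark}[Reconstruction]\label{rem:recon}
Write $\gamma=\tau\hat\gamma$ with $\det\hat\gamma=1$, and let $x\in\Nc(\gamma)$. The space $R(\gamma,x)$ is computed from the data by \eqref{eq:Rdata}. The form $\hat l=\xi\cdot\hat\gamma(x)\xi$ is the only positive definite quadratic form of determinant one that divides all leading forms in this space. Once $\hat\gamma$ is known, pick a relation with $a_k=\hat lr$ and $\hat l\nmid r$. By \eqref{eq:sub} and \eqref{eq:shift},
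\[
 r\hat p\,(\nabla\log\tau\cdot\hat\gamma\xi)\equiv
 r\big(\hat p\,\hat l'-\{\hat l,\hat p\}\big)-\hat p\,\big(a_{k-1}-\nabla_\xi r\cdot\nabla_x\hat l\big).
\]
This linear equation determines $\nabla\log\tau(x)$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:generic}}\label{ssec:runge}

We combine the Runge property \cite{Lax56} with a dimension count, in the spirit of \cite{AC22}.

\begin{lemma}\label{lem:runge}
Let $x^1,\dots,x^k\in\bX$ be distinct and $w_i\in S(\gamma,x^i)$. There is a current whose potential satisfies $j^9_{x^i}u-u(x^i)=w_i$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a conductivity on a ball $X_1\supset\bX$. Solutions in $X_1$ restrict to potentials of currents on $\partial X$. By duality, it is enough to consider distributions $T_i$ of order at most nine, supported at $x^i$ and vanishing on constants, such that $T=\sum_iT_i$ annihilates all solutions that are smooth on $\overline{X_1}$. We must show that each $T_i$ vanishes on $S(\gamma,x^i)$.

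Let $\psi$ be the distribution solving $L_\gamma\psi=T$ in $X_1$ with $\psi|_{\partial X_1}=0$. It is smooth away from the points $x^i$. By Green's formula, its conormal derivative on $\partial X_1$ is orthogonal to all smooth functions, and so it vanishes. By unique continuation, $\psi$ is supported at the points $x^i$. Thus $T_iu=(b_i(\partial)L_\gamma u)(x^i)$ for some polynomials $b_i$, and ellipticity forces $\deg b_i\le7$. Such a functional vanishes on $S(\gamma,x^i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Openness follows from the compactness of $\bX$ and the continuity of the map $g\mapsto u\in C^9(\bX)$. We prove density. By Lemma \ref{lem:runge} and compactness, there is a finite-dimensional space $F$ of currents whose potentials span $S(\gamma,x)$ at every $x\in\bX$.

Fix currents $g_1,\dots,g_m$. Let $Y$ be the set of triples $(x,\ell,f)$, with $x\in\bX$, $\ell$ a unit covector on $S(\gamma,x)$ and $f\in F^m$, such that $\ell$ annihilates the Taylor polynomials at $x$ of the potentials of all the currents $g_j+f_j$. For fixed $(x,\ell)$, these are $m$ independent affine conditions on $f$. Hence $Y$ is a smooth manifold with boundary, of dimension
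\[
 3+98+\dim F^m-m<\dim F^m .
\]
Its projection to $F^m$ has measure zero. For every $f$ outside this projection, the currents $g_j+f_j$ satisfy Hypothesis \ref{hyp}.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Preliminaries and notation}

We work under the assumptions of Theorem \ref{thm:stab}, with $s\ge12$, and set
\[
 \varepsilon:=\max_j\|\tilde B_j-B_j\|_{L^2(X)},\qquad \eta:=\max_j\|\tilde D_j-D_j\|_{C^7(\bX)} .
\]
By Schauder estimates, $\tilde D_j-D_j$ is bounded in $H^{s-2}(X)$. It is $O(\varepsilon)$ in $H^{-2}(X)$. Interpolation and the embedding $H^9\subset C^7$ give
\begin{equation}\label{eq:eta}
 \eta\le C\varepsilon^{1-11/s}.
\end{equation}

We may assume that the values of $\tg$ stay at a fixed positive distance from the axial matrices. Indeed, \eqref{eq:stab} is trivial when $\varepsilon$ is bounded below. If our assumption failed along a sequence with $\varepsilon\to0$, a subsequence would converge in $C^9$ to a conductivity with an axial point and the same data as $\gamma$. This contradicts Theorem \ref{thm:local}.

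We measure the errors on the anisotropy and on the scalar factor by
\[
 E:=\lambda^{-1}\tg-\gamma,\qquad N_k:=\|E\|_{C^k(\bX)}+\|\nabla\log\lambda\|_{C^k(\bX)} .
\]
The quantity $N_{s-1}$ is bounded, and the left-hand side of \eqref{eq:stab} is at most $CN_0$.

Polynomials are given the Euclidean norm $|\cdot|$ of their coefficients. At a fixed point, $[q]$ denotes the distance from $q$ to the multiples of $l$. Since $l$ is prime and does not divide $p$, compactness gives a constant $c>0$, independent of the point, such that
\begin{equation}\label{eq:mult}
 [\,r\,p\,q\,]\ge c\,[r]\,[q],\qquad r\in\Pc_5,\ q\in\Pc_2 .
\end{equation}

\subsection{Pointwise estimates}

The following lemma is a quantitative form of Sec.~\ref{ssec:pflocal}. A dilation by a small factor $h$ is used to separate the terms of the symbol.

\begin{lemma}\label{lem:point}
There is $h_0>0$ such that, for $0<h\le h_0$,
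\begin{align}
 \|E\|_{C^0}&\le C\big(hN_8+h^{-7}\eta\big),\label{eq:E}\\
 \|\nabla\log\lambda\|_{C^0}&\le C\big(h^{-1}\|E\|_{C^0}+\|E\|_{C^1}+hN_8+h^{-8}\eta\big).\label{eq:zeta}
\end{align}
\end{lemma}

\begin{proof}
Fix a point of $\bX$ and take it as the origin. Divide $\tg$ by $\lambda(0)$, which changes neither the data nor $E$. Set $\zeta=\nabla\log\lambda(0)$ and $\sigma=\tg-\gamma=(\lambda-1)\gamma+\lambda E$. The derivatives of $\sigma$ at the origin of order at most eight are $O(N_8)$, and
\begin{equation}\label{eq:sigma}
 \sigma(0)=E(0),\qquad \partial_i\sigma(0)=\zeta_i\gamma(0)+O(\|E\|_{C^1}).
\end{equation}
For any function $f$, write $f_h=f(h\,\cdot)$. By \eqref{eq:Lambda}, for $|a|+|b|\le1$,
\begin{equation}\label{eq:exp}
 \Lambda_{\sigma_h}(a,b)=(a\,p_\sigma-b\,l_\sigma)+h\Lambda^1_\sigma(a,b)+O(h^2N_8),
\end{equation}
where $\Lambda^1_\sigma(a,b)=a\,p'_\sigma+\nabla_\xi a\cdot\nabla_xp_\sigma-b\,l'_\sigma-\nabla_\xi b\cdot\nabla_xl_\sigma$.

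\textbf{Choice of a relation.} Since $\dim R(\tg_h,0)\ge21$, there are $a,b\in\Pc_7$ with
\[
 \Lambda_{\tg_h}(a,b)=0,\qquad a\perp l\tilde l\,\Pc_3,\qquad |a|+|b|=1 .
\]
Then $a\tilde p-b\tilde l=O(h)$. The map $(a,b)\mapsto a\tilde p-b\tilde l$ has kernel $\{(\tilde lr,\tilde pr):r\in\Pc_5\}$. This kernel has constant dimension while $\tg(0)$ ranges over a compact set of non-axial positive definite matrices. Hence the smallest nonzero singular value of the map is bounded below, and
\begin{equation}\label{eq:ab}
 (a,b)=(\tilde lr,\tilde pr)+O(h),\qquad r\in\Pc_5,\quad |r|\le C .
\end{equation}
This gives $1\le C|a|+Ch$, while the orthogonality condition gives $|a|\le C[r]+Ch$. Thus $[r]\ge c>0$ if $h_0$ is small enough.

\textbf{Use of the data.} Let $T$ be the functional at the origin with symbol
\[
 \Lambda_{\gamma_h}(a,b)=-\Lambda_{\sigma_h}(a,b).
\]
Since $a\in R(\tg_h,0)$, we have $(a(h\partial)\tilde D_j)(0)=0$. Therefore
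\[
 T(u_j)_h=h^2\big(a(h\partial)(D_j-\tilde D_j)\big)(0)=O(h^2\eta).
\]
If $w\in S(\gamma_h,0)$, then $w(\cdot/h)\in S(\gamma,0)$. By Hypothesis \ref{hyp}, the latter is a combination of the $j^9_0u_j-u_j(0)$ with coefficients $O(h^{-9}|w|)$. So $|Tw|\le Ch^{-7}\eta|w|$ on $S(\gamma_h,0)$.

Let $\mathcal L$ be the map \eqref{eq:jetL} for $\gamma_h$, and $Q$ a uniformly bounded right inverse. We split $T=TQ\mathcal L+T(1-Q\mathcal L)$. The second term is $O(h^{-7}\eta)$, since $1-Q\mathcal L$ takes values in $\ker\mathcal L$. The first has the form $u\mapsto(b'(\partial)L_{\gamma_h}u)(0)$ with $|b'|\le C|\Lambda_{\sigma_h}(a,b)|$, and its symbol is $b'l+O(h|b'|)$. Using \eqref{eq:exp}, we arrive at
\begin{equation}\label{eq:key}
 [\Lambda_{\sigma_h}(a,b)]\le C\big(h|E(0)|+h^2N_8+h^{-7}\eta\big).
\end{equation}

\textbf{The leading term.} We have $\tilde lp_\sigma-\tilde pl_\sigma=lp_\sigma-pl_\sigma$. By \eqref{eq:exp} and \eqref{eq:ab}, it follows that $\Lambda_{\sigma_h}(a,b)\equiv-r\,p\,l_\sigma+O(hN_8)$. Hence \eqref{eq:mult} and \eqref{eq:key} give
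\[
 [l_\sigma]\le C(hN_8+h^{-7}\eta).
\]
Now $\tg(0)=t\gamma(0)+O([l_\sigma])$ for some real $t$. Since $\det\tg(0)=\det\gamma(0)$, we have $t=1+O([l_\sigma])$. Thus $|E(0)|\le C[l_\sigma]$, which proves \eqref{eq:E}.

\textbf{The next term.} Let $\sigma_*(y)=(\zeta\cdot y)\gamma(0)$. By \eqref{eq:sigma} and \eqref{eq:ab},
\[
 \Lambda^1_\sigma(a,b)=\Lambda^1_{\sigma_*}(lr,pr)+O(\|E\|_{C^1}+hN_8).
\]
At the origin, $\nabla_xl_{\sigma_*}=\zeta l$, $\nabla_xp_{\sigma_*}=\zeta p$ and $l'_{\sigma_*}=\zeta\cdot\gamma\xi$. Therefore
\[
 \Lambda^1_{\sigma_*}(lr,pr)\equiv r\,p\ \zeta\cdot\nabla_\xi l-r\,p\ \zeta\cdot\gamma\xi=r\,p\,(\zeta\cdot\gamma\xi).
\]
The first term in \eqref{eq:exp} is $O(|E(0)|)$, and $[\zeta\cdot\gamma\xi]\ge c|\zeta|$. We divide \eqref{eq:key} by $h$ and apply \eqref{eq:mult} to obtain \eqref{eq:zeta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

\begin{proof}
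Let $t>0$ be small. Estimate \eqref{eq:E} with $h=t^2$ gives $\|E\|_{C^0}\le C(t^2N_8+t^{-14}\eta)$. By interpolation,
\[
 \|E\|_{C^1}\le C\big(t^{-1}\|E\|_{C^0}+t\|E\|_{C^2}\big)\le C(tN_8+t^{-15}\eta).
\]
Estimate \eqref{eq:zeta} with $h=t$ then yields $N_0\le C(tN_8+t^{-15}\eta)$.

Since $N_{s-1}$ is bounded, we have $N_8\le CN_0^{1-\delta}$ with $\delta=8/(s-1)$. If $N_0>0$, we take $t=cN_0^\delta$ with $c$ small and absorb the first term. Together with \eqref{eq:eta}, this gives
\[
 N_0^{1+15\delta}\le C\eta\le C\varepsilon^{1-11/s}.
\]
The resulting exponent tends to one as $s\to\infty$. Since $\varepsilon$ is bounded, \eqref{eq:stab} follows.

The constants depend on the two conductivities only through their $C^s$ norms, their ellipticity, their distance to the axial matrices, and the uniform spanning constant in Hypothesis \ref{hyp}. All of these are stable under small $C^s$ perturbations of $\gamma$, which proves the last statement.
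\end{proof}

\section{Axial and blind regions}\label{sec:axial}

\subsection{Proof of Theorem \ref{thm:global}}

We use the classical Carleman estimate for elliptic operators \cite[Chapter VIII]{Hor63}. Let $\varphi=e^{\kappa x_1}$ with $\kappa$ large, and $\|w\|_\tau:=\|e^{\tau\varphi}w\|_{L^2(X)}$. Then, for all large $\tau$ and all $v\in H^2_0(X)$,
\begin{equation}\label{eq:carl}
 \tau^{3/2}\|v\|_\tau+\tau^{1/2}\|\nabla v\|_\tau+\tau^{-1/2}\|\nabla^2v\|_\tau\le C\|L_{\tg}v\|_\tau .
\end{equation}
Moreover, integrating $\partial_1(e^{2\tau\varphi}w^2)$ over $X$ shows that
\begin{equation}\label{eq:carl1}
 \tau\|w\|_\tau\le C\|\partial_1w\|_\tau\qquad\text{if $w\in C^1(\bX)$ and $\nu_1w=0$ on $\partial X$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:local}, $\tg=\lambda\gamma$ on $\bX$ and $\nabla\lambda=0$ on $\Nc(\gamma)$. Set $f=\lambda-1$, $v_j=\tilde u_j-u_j$ and $v=(v_1,\dots,v_m)$. We write $\nabla'=(\partial_1,\partial_2)$ and $y\wedge y'=y_1y'_2-y_2y'_1$.

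\textbf{Interior equations.} First,
\begin{equation}\label{eq:v}
 L_{\tg}v_j=-\nabla f\cdot\gamma\nabla u_j .
\end{equation}
On the open set $A=X\setminus\overline{\Nc(\gamma)}$, both conductivities are axial. By \eqref{eq:axial} with $\alpha=\gamma_{11}$, the equality $\tilde D_j=D_j$ reads
\[
 \alpha\,\nabla'f\wedge\nabla'u_j=-f\,\nabla'\alpha\wedge\nabla'u_j-\nabla'(\lambda\alpha)\wedge\nabla'v_j\quad (A).
\]
The vectors $\nabla'u_j$ span $\Rm^2$ at every point of $\bX$. Solving for $\nabla'f$, we find that
\[
 \partial_1f=c_0f+\sum_jc_j\cdot\nabla'v_j\quad(A),
\]
with coefficients that are smooth on $\bX$. This identity may be differentiated in $A$. On $\overline{\Nc(\gamma)}$, all derivatives of $f$ vanish. Hence, on all of $\bX$,
\begin{equation}\label{eq:f}
 |\partial_1f|\le C(|f|+|\nabla'v|),\qquad
 |\partial_1\nabla f|\le C(|f|+|\nabla f|+|\nabla v|+|\nabla^2v|).
\end{equation}

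\textbf{Boundary values.} The function $\tilde B_j-B_j$ vanishes on $\bX$ and at infinity, and is harmonic outside $\bX$. It thus vanishes on $\Rm^3$. By \eqref{eq:lapB}, the vector $K_j=\tg\nabla\tilde u_j-\gamma\nabla u_j$ is orthogonal to $\mathbf e_3\times\nu$ on $\partial X$. It is also orthogonal to $\nu$, since the currents agree. As $v_j=0$ on $\partial X$, we have there
\[
 K_j=f\,\gamma\nabla u_j+\lambda(\partial_\nu v_j)\,\gamma\nu .
\]
At a point where $\nu$ is not vertical, the $K_j$ lie on a line, so the vectors $f\gamma\nabla u_j$ lie in a plane. Since the $\nabla u_j$ span $\Rm^3$, we get $f=0$ at such points and at their limits.

The rest of $\partial X$ is a relatively open set made of horizontal planar pieces. On it $\nabla'v=0$, so $|\partial_1f|\le C|f|$ by \eqref{eq:f}. Every maximal segment parallel to $\mathbf e_1$ in this set ends at a point where $f=0$. By Gronwall's lemma, $f=0$ on all of $\partial X$.

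Now $\nu\cdot K_j=0$ gives $\partial_\nu v_j=0$, so that $v_j\in H^2_0(X)$. By \eqref{eq:f}, $\partial_1f=0$ on $\partial X$. Since $\nabla f$ is normal to $\partial X$, we also have $\nu_1\nabla f=(\partial_1f)\,\nu=0$ there.

\textbf{Conclusion.} We apply \eqref{eq:carl1} to $f$ and to the components of $\nabla f$, and then use \eqref{eq:f}, \eqref{eq:carl} and \eqref{eq:v}:
\[
 \tau(\|f\|_\tau+\|\nabla f\|_\tau)
 \le C(\|f\|_\tau+\|\nabla f\|_\tau+\|\nabla v\|_\tau+\|\nabla^2v\|_\tau)
 \le C\tau^{1/2}(\|f\|_\tau+\|\nabla f\|_\tau).
\]
For large $\tau$, this forces $f=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:instab}}

As in Mandache's instability argument \cite{Man01}, we compare a large family of conductivities with a much smaller family of data.

\begin{proof}
Choose concentric balls $U\Subset U'\Subset\Zc(\gamma)$ and set $X'=X\setminus\overline{U'}$. For each $n$, the ball $U$ contains $n$ disjoint balls with centers $x^i$ and radius $\rho=c\,n^{-1/3}$. Fix a smooth function $\chi$ supported in the open unit ball, with $\max|\chi|=1$. For $t\in\Rm^n$ with $\max_i|t_i|=1$, let
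\[
 \gamma^t=\gamma+\delta\rho^s\sum_{i=1}^nt_i\,\chi\Big(\frac{x-x^i}\rho\Big)\,\mathbf e_3\otimes\mathbf e_3 .
\]
For small $\delta>0$, independent of $n$, these tensors lie in any given $C^s$ neighborhood of $\gamma$. The tensors $\gamma^t$ and $\gamma^{-t}$ have the same $(1,1)$ entry, while their $(3,3)$ entries differ by $2\delta\rho^s$ at some point. Hence
\[
 \inf_{c>0}\|\gamma^t-c\gamma^{-t}\|_{C^0}\ge c_0\,n^{-s/3}.
\]

Let $W(t)\in H^2(X')^m$ collect the restrictions to $X'$ of the potentials of $\gamma^t$. The operator $P_{\gamma^t}=P_\gamma$ vanishes on $U'$. By \eqref{eq:lapB}, the fields $B_j\in L^2(X)$ and the voltages in $L^2(\partial X)$ are therefore obtained from $W(t)$ by a fixed bounded linear map.

The potentials are bounded in $H^1(X)$, and outside $\overline U$ they solve a fixed Neumann problem. By elliptic regularity, $W(t)$ is continuous in $t$ and bounded in $H^{2+k}(X')^m$ for every $k$, uniformly in $n$. Fix $k>s/\theta$. The embedding $H^{2+k}(X')^m\subset H^2(X')^m$ has singular values $O(n^{-k/3})$. There is thus a projection $\Pi$ of rank $n-1$ such that $\|(1-\Pi)W(t)\|_{H^2}\le Cn^{-k/3}$ for all $t$.

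By the Borsuk--Ulam theorem, $\Pi W(t)=\Pi W(-t)$ for some $t$. The data of $\gamma^t$ and $\gamma^{-t}$ then differ by $O(n^{-k/3})$. Estimate \eqref{eq:stab} would give $n^{-s/3}\le Cn^{-k\theta/3}$, which fails for large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauge}}

\begin{proof}
For every current, $\tilde u=u\circ\Phi^{-1}$. Let $U=\{x\in X:\Phi(x)\ne x\}$. This set is open, $\Phi(U)=U$, and $\Phi$ is the identity on $\partial U$.

Let $x\in U$. The number $P_{\tg}\tilde u(x)$ is a linear function of the first and second derivatives of $u$ at $\Phi^{-1}(x)\ne x$. By Lemma \ref{lem:runge}, we can make these derivatives vanish while prescribing any element of $S(\gamma,x)$ at $x$. Since $P_\gamma u(x)=P_{\tg}\tilde u(x)$, Lemma \ref{lem:rel} shows that $1\in R(\gamma,x)$. By Lemma \ref{lem:symb}(i) and \eqref{eq:dense}, we get $U\subset\Zc(\gamma)$. Then $P_{\tg}\tilde u=0$ in $U$ for all currents, and the same lemmas give $U\subset\Zc(\tg)$.

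It follows that the coordinates $x_1$ and $x_2$ are annihilated in $U$ by both $L_\gamma$ and $L_{\tg}$. For $i=1,2$, the function $\Phi_i-x_i$ therefore solves $L_\gamma(\Phi_i-x_i)=0$ in $U$ and vanishes on $\partial U$. By the maximum principle, $\Phi_i=x_i$. The condition $\tg_{13}=0$ now reads $\gamma_{11}\partial_1\Phi_3=0$ in $U$. Thus $\Phi_3-x_3$ is constant on segments parallel to $\mathbf e_1$ in $U$. Since it vanishes on $\partial U$, it vanishes in $U$. So $\Phi$ is the identity on $U$, which means that $U$ is empty.
\end{proof}

\end{document}
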